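\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Ideal zeolites and the inverse problem]{Ideal zeolites and the inverse problem for the rigid unit mode spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 52C17, 74N05.\\
Key words and phrases: crystal framework, ideal zeolite, rigid unit mode, crystal polynomial, universality.}

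\begin{abstract}
An ideal zeolite is a periodic network of non-overlapping congruent regular tetrahedra, with two tetrahedra at every vertex. We determine all rigid unit mode spectra of ideal zeolites. They are exactly the real algebraic subsets of the $3$-torus that contain the identity and are invariant under complex conjugation. Away from the identity the mode multiplicities can also be prescribed, and every real polynomial is the crystal polynomial of an ideal zeolite up to a power of $z_1+z_2+z_3-3$. We also determine all crystal polynomials of bar-joint frameworks in the plane, which solves the inverse problem posed by Power. As consequences, there are ideal zeolites with trivial spectrum, with isolated irrational wave vectors, with arbitrarily knotted curves of wave vectors, and with surfaces of wave vectors but a bounded number of floppy modes in every supercell.
\end{abstract}

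\maketitle

\section{Introduction}

In the rigid unit model of a framework silicate, each SiO$_4$ group is a rigid regular tetrahedron and each oxygen atom is a joint shared by two tetrahedra. A rigid unit mode (RUM) is a plane wave of velocities that distorts no tetrahedron to first order. The phases of these waves form a subset $\Omega(\C)$ of the torus $\bT^3$, the RUM spectrum of the framework $\C$. In the material it locates the soft phonons and the candidates for displacive phase transitions.

Since the work of Giddy, Dove, Pawley and Heine \cite{gid}, the spectrum has been computed for many structures. Besides lines and planes one finds curved surfaces, such as the exotic spectra of Dove et al \cite{dov}. Wegner \cite{weg} obtained exact equations for five forms of silica and explained why one expects surfaces in the presence of an inversion centre and curves in its absence. Owen and Power \cite{owe-pow} and Power \cite{pow} developed a general theory, in which $\Omega(\C)$ is the set where a matrix function $\Phi_\C(z)$ has a nonzero kernel. For a tetrahedral net it is the zero set of one polynomial, the crystal polynomial. Later work relates the spectrum to almost periodic flexes and flex bases \cite{bkp1,bkp2} and to ultrarigidity \cite{mal-the}, and extends it to other symmetry groups \cite{kas-kit}.

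These results lead from a framework to its spectrum, and leave open which spectra are possible. Power \cite[Section 5]{pow} asked whether, for every real polynomial $q(z,w)$ with $q(1,1)=0$, some crystal polynomial has the same zeros as $q$ on the $2$-torus. The question is repeated in \cite{pow-survey} as a possible analogue of Kempe's theorem on linkages \cite{kem}. To our knowledge it has remained open, even though it allows arbitrary bars, which may cross.

We answer this question, and then solve the inverse problem for the structures that motivated the theory. The main result, Theorem \ref{t:spectra}, is that \emph{a subset of $\bT^3$ is the RUM spectrum of an ideal zeolite if and only if it is real algebraic, is invariant under conjugation, and contains $(1,1,1)$}. These three conditions hold for every crystal framework. Thus the requirements that the units be regular tetrahedra, of one size, without overlap and with exactly two at each vertex, put no further restriction on the spectrum.

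With arbitrary bars one can build linear equations one at a time. This idea is familiar from the synthesis of finite spring networks by Camar-Eddine and Seppecher \cite{cam-sep} and by Guevara Vasquez, Milton and Onofrei \cite{gmo}, and Lemmas \ref{l:planar} and \ref{l:equation} are versions of it. For zeolites there are three further difficulties.

First, every tetrahedron carries exactly as many constraints as freedoms. A finite piece with $n$ unshared vertices therefore has at least $3n/2$ independent motions, and there are no rigid parts with many points of attachment. We get around this by moving constraints from one body to another. Second, a regular tetrahedron has no shape parameter in which to store a real coefficient. We store coefficients in the angles of cranks, which are coupled between cells so that they can only turn in unison. Third, every cycle of tetrahedra must close exactly, since an approximation would destroy the spectrum. We build long thin arms of tetrahedra and join them in the pattern of a $4$-cube, in which their uncontrolled offsets cancel.

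Section 2 gives terminology and states the theorems. Section 3 treats the plane and is independent of what follows. Section 4 realises a given matrix function with bodies that have four pins each. Sections 5 and 6 build these bodies from regular tetrahedra. Section 7 deduces the classification and answers two further questions from \cite{pow}. One finite rigidity calculation is in the Appendix.

\section{Terminology and the main theorems.}

A \emph{crystal framework} $\C$ in $\bR^d$ is a connected bar-joint framework with a full rank translation group $\T\cong\bZ^d$ under which there are finitely many orbits of joints and bars. An infinitesimal flex assigns velocities $u_p$ to the joints so that $\langle u_p-u_q,p-q\rangle=0$ for each bar $[p,q]$.

Let $\R=\bR[z_1^{\pm1},\dots,z_d^{\pm1}]$. A periodic linear system, with finitely many equations and unknowns per cell, has a matrix over $\R$, obtained by recording an unknown in cell $k$ as $z^{-k}$ times the corresponding unknown in cell $0$. For the flex equations this is the matrix function $\Phi_\C(z)$ of \cite{pow}. The \emph{mode multiplicity} $\mu(\omega)$, for $\omega\in\bT^d$, is the dimension of the space of complex flexes whose velocities in cell $k$ are $\omega^k$ times those in cell $0$. Since the coefficients are real,
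\[
\mu(\omega)=\dim\ker\Phi_\C(\overline\omega)=\dim\ker\Phi_\C(\omega).
\]
The \emph{RUM spectrum} is $\Omega(\C)=\{\omega:\mu(\omega)>0\}$. The framework is in \emph{Maxwell counting equilibrium} if $\Phi_\C$ is square, and its \emph{crystal polynomial} $p_\C$ is then a normalisation of $\det\Phi_\C$. We write $\doteq$ for equality up to a monomial and a nonzero scalar, so that $p_\C\doteq\det\Phi_\C$.

\begin{definition}
An \emph{ideal zeolite} is a crystal framework in $\bR^3$ formed by the vertices and edges of congruent solid regular tetrahedra, such that two tetrahedra are disjoint or meet only in one common vertex, and every vertex belongs to exactly two tetrahedra.
\end{definition}

Put $\one=(1,1,1)$ and $D(z)=3-z_1-z_2-z_3$. The only zero of $D$ on $\bT^3$ is $\one$.

\begin{theorem}\label{t:main}
Let $Q(z)$ be a square matrix of real Laurent polynomials in three variables. There are an ideal zeolite $\C$, for which $\T$ is the group of all translation symmetries, and an integer $m\geq6$, such that
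\[
p_\C\doteq D^m\det Q,\qquad \mu(\omega)=\dim\ker Q(\omega)\quad(\omega\in\bT^3\setminus\{\one\}).
\]
If $Q$ has rational coefficients one may take $m=6$.
\end{theorem}

\begin{theorem}\label{t:spectra}
The following are equivalent for $\Omega\subseteq\bT^3$.

(i) $\Omega$ is the RUM spectrum of an ideal zeolite, with respect to a primitive cell.

(ii) $\Omega$ is the RUM spectrum of a crystal framework in $\bR^3$.

(iii) $\Omega$ is real algebraic, contains $\one$, and is invariant under $\omega\mapsto\overline\omega$.
\end{theorem}

\begin{theorem}\label{t:plane}
Let $q(z,w)$ be a real polynomial. There is a crystal framework $\C$ in the plane, in Maxwell counting equilibrium, with $p_\C\doteq q$ if and only if $q$ and its first derivatives vanish at $(1,1)$.
\end{theorem}

Applying Theorem \ref{t:plane} to $q^2$ answers Power's question affirmatively.

\head{Equivalent systems.}
Two square systems with matrices $M,M'$ are \emph{equivalent} if $M\oplus I=U(M'\oplus I')W$, where $I,I'$ are identity matrices and $U,W$ are invertible over $\R$. Then $\det M\doteq\det M'$, and the two kernels have the same dimension at each point. We use one principle throughout. If $n$ equations per cell determine $n$ unknowns per cell in terms of the others, through an invertible constant matrix, then eliminating these unknowns gives an equivalent system.

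A \emph{generic} choice is one made outside a closed nowhere dense set. It can be made in any dense set, such as the set of rational points.

\head{Bodies, bars and pins.}
A \emph{twist} is the velocity field $\xi$ of an infinitesimal rigid motion. The expression
\[
\xi[P,P']=\langle\xi(P),P'-P\rangle
\]
is alternating and affine in each point, and this identifies twists in $\bR^3$ with alternating forms on $\bR^4$. For a line $L$ through distinct points $P,P'$ we write $\lambda_L(\xi)=\xi[P,P']$. Up to a scalar this depends only on $L$. Lines are \emph{independent} if their functionals are.

A \emph{body} $A$ carries an unknown twist $\xi_A$. A \emph{bar} along $L$ between bodies $A,B$ is the equation $\lambda_L(\xi_A-\xi_B)=0$. A \emph{pin} at $P$ is the three equations $\xi_A(P)=\xi_B(P)$. A finite collection of bodies is \emph{rigid} if the equations force all its twists to be equal.

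For an ideal zeolite, $\Phi_\C$ is equivalent to the system in which the tetrahedra are bodies and the vertices are pins. To see this, take both twists and vertex velocities as unknowns, equate them at each incidence, and eliminate either kind of unknown. Also, replacing a body with four pins by a rigid cluster of such bodies, with the same four outer pins, gives an equivalent system. Indeed a cluster of $n$ bodies has $2n-2$ inner pins, and rigidity means that their $6n-6$ equations are independent.

A \emph{ring} consists of three bodies pinned in pairs at the vertices of a triangle. The $i$th body holds the two vertices on a side line $L_i$.

\begin{lemma}\label{l:ring}
(i) The motions of a ring are $\xi_i=\xi+\zeta_i$, where $\xi$ is any twist and $\zeta_i$ is any infinitesimal rotation about $L_i$. These data are unique.

(ii) Pin a fourth body to the $i$th body at $A_i\notin L_i$, for $i=1,2,3$. Let $h_i$ be a nonzero affine function vanishing on $L_i$ and at $A_i$. If $\det(h_i(A_j))\neq0$ then the four bodies are rigid.
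\end{lemma}

\begin{proof}
The velocities of the three vertices preserve the side lengths and so come from a unique twist $\xi$. This gives (i). For (ii), subtract $\xi$. The velocity of $A_i$ is then $t_i\nabla h_i$, where $t_i=0$ only if $\zeta_i=0$. The fourth body gives $t_ih_i(A_j)+t_jh_j(A_i)=0$ for $i\neq j$. These three equations have determinant $\pm\det(h_i(A_j))$, so all $t_i$ vanish. The hypothesis also shows that the $A_i$ are not collinear, so the fourth twist vanishes.
\end{proof}

Part (ii) is the classical criterion for the infinitesimal rigidity of an octahedron. Let $\rho$ be the rotation through $2\pi/3$ about the vertical axis, taken anticlockwise. Suppose that the triangle lies at height $0$, that $L_1$ is parallel to the $y$-axis, and that $\rho$ permutes the pairs $(L_i,A_i)$ cyclically. Then the criterion holds provided
\begin{equation}\label{e:sym}
A_1\text{ has nonzero height and nonzero $x$-coordinate }x_1.
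\end{equation}
Indeed we may take $h_1=x-x_1$ on the plane of the $A_i$. The determinant is then $h_1(A_2)^3+h_1(A_3)^3$, and $h_1(A_2)+h_1(A_3)=-3x_1$.

In particular, four bodies on alternate faces of a regular octahedron are rigid. The criterion is affinely invariant, so for any non-collinear $A_1,A_2,A_3$ it holds for a generic triangle.

\section{Crystal polynomials in the plane.}

To \emph{tie} a new joint to two earlier joints is to join it to them by two non-parallel bars. Its velocity can then be eliminated.

\begin{lemma}\label{l:planar}
Let $J$ be a finite set of at least two joints in the plane, and let $f$ be a linear function of their velocities that vanishes on rigid motions. One can tie on finitely many joints in succession, and add one more bar, whose equation after elimination is $f=0$.
\end{lemma}

\begin{proof}
Tie a generic point to two joints of $J$. One of the new bars determines a planar twist $\xi_0$. Write $u_p$ for velocities relative to $\xi_0$; this does not change $f$. A generic point tied to both ends of that bar has $u_p=0$, and we call it a ground joint.

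Say that a linear function $g$ is \emph{available} if we can build a joint with relative velocity $gv$, for a fixed $v\neq0$. For any joint $p$ and vector $d\neq0$ the function $\langle u_p,d\rangle$ is available: tie a point $p+td$ to $p$ and to a generic ground joint. If $g_1,g_2$ are available, a generic point tied to their two joints has relative velocity $g_1w_1+g_2w_2$ with $w_1,w_2$ independent. Taking $d$ with $\langle w_1,d\rangle=\langle w_2,d\rangle=1$ shows that $g_1+g_2$ is available. Hence $f$ is available, and a bar from its joint to a generic ground joint imposes $f=0$.
\end{proof}

Each new joint can move along a line at least, so the joints may be kept distinct modulo a lattice. By tying on further joints we may also assume that the construction connects all of $J$.

\begin{proof}[Proof of Theorem \ref{t:plane}]
The two translations lie in $\ker\Phi_\C(1,1)$, so the determinant vanishes there to order at least two.

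Conversely, put $X=z-1$ and $Y=w-1$, and write $q=aY^2+bX^2-cXY$ with polynomials $a,b,c$. Place joints at $\bZ^2$ and at $\bZ^2-(\frac12,0)$, with velocities $(u_1,u_2)$ and $(v_1,v_2)$. Put $s=v_2-\frac12(1+z)u_2$. The expressions $s$, $v_1-u_1$, $Xu_1$, $Yu_2$ and $Yu_1+Xu_2$ vanish on rigid motions, as do their translates. Use Lemma \ref{l:planar} in every cell to impose
\[
v_1=u_1,\qquad Xu_1=as,\qquad Yu_2=bs,\qquad Yu_1+Xu_2=cs.
\]
The resulting framework is connected, its matrix function is square, and
\[
p_\C\doteq\det\begin{bmatrix}X&0&-a\\0&Y&-b\\Y&X&-c\end{bmatrix}=q.\qedhere
\]
\end{proof}

\section{Body-pin frameworks with a given matrix function.}

Fix $\epsilon>0$ and any basis $b_1,b_2,b_3$ of $\bR^3$. The $b_j$ will be the period vectors, and $V$ is their rational span. Each body is given a \emph{frame}, that is, an orientation preserving isometry $g$ with rotation angle less than $\epsilon$. Translated bodies have translated frames. The points of $gV$, and the lines and planes they span, are \emph{rational} for the body. So are the rational combinations of the functionals $\xi\mapsto\xi[P,P']$ with $P,P'\in gV$.

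A square system \emph{represents} $Q$ if it is equivalent to a block triangular one whose diagonal blocks are $Q$ and $m\geq6$ copies of the scalar $D$, with $m=6$ if $Q$ has rational coefficients. To prove Theorem \ref{t:main} we shall construct a zeolite that represents $Q$. The first stage is the following.

\begin{proposition}\label{p:pins}
Every square matrix $Q$ over $\R$ is represented by a connected periodic body-pin framework in which the pins are distinct points, each pin lies on two bodies, and each body has four pins, all rational for that body.
\end{proposition}

We begin with bars. Let $\tau_1,\tau_2$ be the translational twists with $\langle\tau_i,b_j\rangle=\delta_{ij}$. Suppose that the frames of bodies $B_0,\dots,B_n$ are translations and have the same rational points. A \emph{signal} is an expression $\sum_i\lambda_i(\xi_i-\xi_0)$ with rational $\lambda_i$.

\begin{lemma}\label{l:equation}
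Let $f_j$ be signals and $c_j$ real numbers. One can attach bodies in succession, each by six independent bars and with the frame of $B_0$, and add one more bar, whose equation after elimination is $\sum c_jf_j=0$. The bars are rational, except for one for each irrational $c_j$. Each exceptional bar lies in a rational plane and passes through a rational point, which may be chosen freely.
\end{lemma}

\begin{proof}
The lines perpendicular to $\tau_i$ span the annihilator of $\tau_i$, so five of them, which may be taken rational, are independent. Suppose $\lambda_L(\tau_i)\neq0$. A body attached to $B_0$ along these five lines, and to a body $B$ along $L$, has twist
\begin{equation}\label{e:read}
\xi_0+\frac{\lambda_L(\xi_B-\xi_0)}{\lambda_L(\tau_i)}\,\tau_i.
\end{equation}
Call $f$ \emph{available} if we can build a body with twist $\xi_0+f\tau_1$. We have
\[
2\xi[P,P']=\xi[P,P'+b_1]+\xi[P,P'-b_1],
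\]
so by \eqref{e:read} every signal is a rational combination of available functions.

Suppose that $f$ and $f'$ are available. Using \eqref{e:read} with $L$ parallel to $b_1+b_2$, we obtain bodies $F,F'$ with twists $\xi_0+f\tau_1$ and $\xi_0+f'\tau_2$. Let $o$ be a rational point. Attach a new body to $B_0$ along the lines of direction $b_3$ through $o$, $o+b_1$, $o+b_2$, to $F$ along the lines of direction $b_1$ through $o$, $o+b_2$, and to $F'$ along the line of direction $b_2$ through $o$. These six lines are independent, and the twist $\xi_0+f\tau_1+f'\tau_2$ satisfies the six equations. Now \eqref{e:read}, with any line of direction $b_1+cb_2$, shows that $f+cf'$ is available.

Thus $\sum c_jf_j$ is available. A last bar to $B_0$, of direction $b_1$, makes it vanish.
\end{proof}

A bar between $A$ and $B$ is \emph{admissible} if its line is the intersection of a plane $\Pi_A$ rational for $A$ and a plane $\Pi_B$ rational for $B$, and contains a marked point rational for both. Suppose that $A$ and $B$ share the rational points of a line $a$. Then admissible lines are dense among the lines meeting $a$. In particular five of them are independent. These five bars form a \emph{hinge}: they say that $\xi_A-\xi_B$ is a rotation about $a$.

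\begin{lemma}\label{l:bars}
The matrix $Q$ is represented by a connected periodic body-bar framework with admissible bars and distinct marked points, in which adjacent bodies share the rational points of some line.
\end{lemma}

\begin{proof}
Start with one body $G$ per cell, with rational points $V$. By Lemma \ref{l:equation} impose
\begin{equation}\label{e:mean}
\lambda\Big(3\xi_G-\sum_{j=1}^3\xi_{G-b_j}\Big)=0
\end{equation}
for six independent rational functionals $\lambda$. Translating a twist changes it by a translational twist, and leaves translational twists fixed. So in suitable bases these equations have a triangular matrix with six diagonal entries $D$. They also connect all the translates of $G$.

If $Q$ has size $r$, attach $r$ bodies to $G$, each by five independent rational bars perpendicular to $\tau_1$. Their twists are $\xi_G+s_i\tau_1$. The new unknowns $s_i$ and their translates are signals, so Lemma \ref{l:equation} lets us impose $Q(z)s=0$. This framework represents $Q$. It remains to deal with its exceptional bars.

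Let such a bar join $A$ to $B$ along a line $L$, through the rational point $P$ and in the rational plane $\Pi$. Choose a rational line $a$ through $P$, not in $\Pi$, and another rational line $a'$ parallel to $a$. Rational planes are dense among the planes through $a$. Hence there are a rational plane $\Pi'\supset a$ and a rotation $R$ about $a$, of angle less than $\epsilon$, with $L=\Pi\cap R\Pi'$. On the line $a'$ the map $R$ agrees with a translation $T$.

Add a crank $E$ with frame $R$ and a body $A'$ with frame $T$. Hinge $A$ to $E$ along $a$, hinge $E$ to $A'$ along $Ra'$, and move the end of the exceptional bar from $A$ to $E$. This bar is now admissible. Since $L$ meets $a$, its equation is unchanged. The hinges leave two new unknowns, given by
\[
\xi_{A'}=\xi_A+\sigma_1\zeta+\sigma_2(\zeta'-\zeta).
\]
Here $\zeta,\zeta'$ are rotations about $a$ and $Ra'$ with the same nonzero angular velocity, so that $\zeta'-\zeta$ is a nonzero translation.

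Choose functionals $\lambda_1,\lambda_2$, rational for $A'$, such that $\lambda_1$ vanishes on translations, $\lambda_1(\zeta)\neq0$, and $\lambda_2(\zeta'-\zeta)\neq0$. For $\lambda_1$ take the difference of the functionals of two suitable parallel lines. The translates of $A'$ have the same rational points, so we can impose \eqref{e:mean} for $A'$, with $\lambda=\lambda_1,\lambda_2$, using only bars rational for $A'$. The unknowns $\sigma_1,\sigma_2$ occur in just these two equations, with matrix
\[
\begin{bmatrix}\lambda_1(\zeta)D&0\\ *&\lambda_2(\zeta'-\zeta)D\end{bmatrix}.
\]
So the new framework still represents $Q$. Treat every exceptional bar in this way. Each marked point has infinitely many possible positions modulo the periods, so the marked points can be taken distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pins}]
We modify the framework of Lemma \ref{l:bars}, periodically, in three steps. Each step preserves connectedness and gives an equivalent system.

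\emph{Step 1: twelve bars at each body.} The system is square, so the average number of bars at a body is $12$. Suppose that $B$ has at least $13$ bars, and that $B'$ shares with $B$ the rational points of a line. Let $\Pi=\Pi_B$ be the plane belonging to one of the bars $e$ at $B$. Add bodies $W,U$ with the frame of $B$. Join $B$ to $W$, and $W$ to $U$, by five independent rational bars parallel to $\Pi$. Join $B$ to $U$, and $W$ to $B'$, by one admissible bar not parallel to $\Pi$.

These twelve equations force $\xi_U=\xi_B$, and determine $\xi_W$, which differs from $\xi_B$ by a translation normal to $\Pi$. We may therefore move the end of $e$ from $B$ to $W$, and six other old bar ends from $B$ to $U$, without changing their equations. Now $W$ and $U$ have $12$ bars each, $B$ has one bar fewer, and $B'$ has one more. By repeating this along paths of the original framework, from bodies with too many bars to bodies with too few, we arrange that every body has $12$ bars.

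\emph{Step 2: planes in general position.} Replace each body by $12$ bodies with the same frame, give each of them one old bar, and join each pair by a generic rational bar. The cluster is rigid, by the spanning tree argument of Tay \cite{tay}. Indeed the complete graph on $12$ vertices is the union of six edge-disjoint Hamilton paths, and putting the six paths on six independent lines gives a rigid position. The $66$ new equations are therefore independent. Every body again has $12$ bars, and $11$ of them are generic. So we can choose the $12$ planes at each body such that any three meet in a single point. We keep all marked points distinct.

\emph{Step 3: pins.} Consider a body with marked points $P_i$ and planes $\Pi_i$, for $1\leq i\leq12$. All new bodies will have its frame, and all choices will be rational for it. Divide the indices into four triples. For the triple $1,2,3$ choose a generic plane $H$. The lines $L_i=H\cap\Pi_i$ form a triangle, and $P_i\notin L_i$. Put a ring on this triangle, and give its $i$th body two more pins, namely $P_i$ and a generic point $A_i\in L_i$. By Lemma \ref{l:ring}(i) the velocities at these pins are
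\begin{equation}\label{e:port}
\xi(A_i)\qquad\text{and}\qquad\xi(P_i)+t_i\nu_i,
\end{equation}
where $\nu_i$ is a normal to $\Pi_i$, and $\xi,t_1,t_2,t_3$ are free parameters for the motions of the ring.

At $A_1,A_2,A_3$ the ring thus behaves as one body. Pin to it at these points a second ring, on a generic triangle. By Lemma \ref{l:ring}(ii) the three bodies of the second ring have twist $\xi$, and each has one pin left. Use these pins to join the four triples in pairs at six generic points. By Lemma \ref{l:ring}(ii) again, the four triples have the same $\xi$.

We now have $24$ bodies and $42$ inner pins. Their motions are parametrised by $\xi,t_1,\dots,t_{12}$. As $144-126=18$, the inner pin equations are independent. Do this for every body, and use each marked point $P$ as a pin between the two clusters concerned. By \eqref{e:port} its equations are
\[
\xi_A(P)+t\nu_A=\xi_B(P)+t'\nu_B.
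\]
The normals $\nu_A,\nu_B$ span the plane perpendicular to the old bar. Eliminating $t,t'$ therefore leaves exactly the equation of that bar. The generic choices keep all pins distinct modulo the periods.
\end{proof}

\section{Rigid assemblies of regular tetrahedra.}

An \emph{assembly} is a finite set of solid regular tetrahedra, with edge lengths in $\{2^k:k\in\bZ\}$, any two of which are disjoint or meet only in a common vertex, and no three of which share a vertex. A vertex of only one tetrahedron is \emph{free}. A \emph{unit} is a rigid assembly with four free vertices.

The four half-size corner tetrahedra of a tetrahedron form a unit, since they lie on alternate faces of a regular octahedron. We call this replacement \emph{subdivision}. It is the substitution that relates the zeolite types SOD and RWY; see \cite[Section 7]{pow}. Repeated subdivision will make all our tetrahedra congruent at the end.

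Let $\gamma=(1+\sqrt5)/2$ and $r=1/(2\sqrt3)$. A \emph{flange} is the vertex set of an equilateral triangle of side $\gamma$. A \emph{narrow cone} is a solid circular cone of half-angle $40^\circ$. Note that $\tan40^\circ>0.83$, and that an edge of a regular tetrahedron makes an angle of less than $36^\circ$ with the direction from its endpoint to the centre.

\begin{lemma}\label{l:cap}
There is a unit, the \emph{cap}, whose free vertices are a horizontal flange and a \emph{tip} on the axis of the flange, at height more than $1.7$ above it. The cap lies above the plane of the flange and meets this plane only in the flange. It lies in the downward narrow cone at the tip.
\end{lemma}

\begin{proof}
Let $T$ be a regular tetrahedron with base $S,I,O$ and apex $W$. Subdivide it, and reflect the corner at $W$ in the midsection $\Delta$ parallel to the base. The reflected corner $T'$ lies in the central octahedron and has its apex at the centre of the base. It meets the other corners only at the vertices of $\Delta$, so we still have a unit. Apply the same operation to $T'$, with base $\Delta$. We obtain a unit $U\subset T$, lying between the base and $\Delta$, whose free vertices are $S,I,O$ and the centre $C$ of $\Delta$.

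Take the edge of $T$ to be $\sqrt2$ for the moment. Then $S-C$, $I-C$, $O-C$ are orthonormal. If $n$ is their sum, then $W=C-n/3$, and $U$ lies in the half-space $\langle n,X-C\rangle\geq0$. Put $c=(\sqrt5-1)r$ and $s=(\sqrt5+1)r$, so that $c^2+s^2=1$, and place $U$ with
\[
S=(r,-\tfrac12,0),\quad C=(r,\tfrac12,0),\quad I=C+(c,0,s),\quad O=C+(s,0,-c).
\]
Then $\rho S=C$ and $n=(2\sqrt5\,r,-1,2r)$. The values of $\langle n,X-C\rangle$ at $X=\rho I,\rho O,\rho W$ are
\[
-1/\gamma,\qquad-\sqrt5,\qquad 1/3-1/\gamma.
\]
All are negative, so $U\cap\rho U=\{C\}$. Hence $U,\rho U,\rho^2U$ form a ring without overlap.

The heights of $I,S,W,O$ are $s>0>-2r/3>-c$. So the ring meets its top plane only in the orbit of $I$, and its bottom plane only in the orbit of $O$. The squared distances of $I$ and $O$ from the axis are $2/3$ and $2\gamma^2/3$, so these orbits are equilateral triangles of sides $\sqrt2$ and $\sqrt2\,\gamma$. Stand a tetrahedron on the first, and scale everything by $1/\sqrt2$. By \eqref{e:sym} the result is a unit.

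Its tip has height $\sqrt{2/3}+(s+c)/\sqrt2>1.7$ above the flange. The top tetrahedron lies in the narrow cone. The points $S,W,O$ are more than $1.4$ below the tip and less than $1$ from the axis, so the three copies of $T$ lie in the cone too.
\end{proof}

\head{Cables.}
Consider the regular tetrahedron of edge $1$ with vertices $(r,\pm\frac12,0)$ and
\[
\Big(r+\tfrac{\sqrt3}{2}\cos\phi,\ 0,\ \tfrac{\sqrt3}{2}\sin\phi\Big),
\qquad\phi=\phi_0,\ \ \phi_0-\arccos\tfrac13,
\]
where $\phi_0=\arccos(\sqrt5/3)$. To three decimals the last two vertices are
\[
I=(0.934,0,0.577),\qquad O=(1.048,0,-0.416),
\]
and the centre is $(0.640,0,0.040)$. The distance of $I$ from the axis is exactly $\gamma/\sqrt3$, so its orbit under $\rho$ is a flange.

The tetrahedron lies in the part of the sector $|y|\leq\sqrt3\,x$ between the horizontal planes through $I$ and $O$. Each vertex lies on just one of the four bounding planes. The direction from that vertex to the centre makes an angle with the inward normal of about $29^\circ$ at $I$, $42^\circ$ at $O$, and $25^\circ$ at the other two vertices. We record that
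\begin{equation}\label{e:angles}
\text{all four of these angles are less than }45^\circ.
\end{equation}

The three images of the tetrahedron under powers of $\rho$ form the \emph{standard ring}. A \emph{link} is its union with its mirror image in the bottom plane. The two flanges of a link differ by a vertical translation, of length $\ell$ say. A \emph{cable} is a string of links. It is an assembly, it lies within distance $1.05$ of its axis, and it meets its end planes only in its end flanges.

Call an assembly whose free vertices form two flanges \emph{transmitting} if it becomes rigid when a body is pinned to either flange. Cables are transmitting, by \eqref{e:sym} applied to each ring in turn. In particular a capped cable is a unit. By Lemma \ref{l:cap} it lies in the narrow cone at its tip, whatever its length.

\begin{lemma}\label{l:hub}
Four cables pointing outwards from alternate faces of a regular octahedron of edge $\gamma$ form an assembly.
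\end{lemma}

\begin{proof}
Take the circular cones of half-angle $\arctan\sqrt2$ about the four axes, with apex at the centre. Their interiors are disjoint. A face is at distance $\gamma/\sqrt6$ from the centre and has circumradius $\gamma/\sqrt3$, so its flange lies on the boundary of its cone. The next three vertices of the cable are at distance $1/\sqrt3$ from the axis. All later vertices are at least $0.99$ beyond the face and within $1.05$ of the axis. So, apart from its first flange, each cable lies in the interior of its cone.
\end{proof}

We call this junction a \emph{hub}. Next we bend a cable. It will be essential that a bend can be undone exactly.

\begin{lemma}\label{l:elbow}
There are arbitrarily small $\theta>0$ with the following property. For each side of a flange and each sign there is a transmitting assembly, an \emph{elbow}, whose second flange is the image of the given one under a rotation through $\pm\theta$ about a line parallel to that side. With cables of any lengths attached to its two flanges it forms an assembly, and the same rotation takes the incoming direction to the outgoing direction.
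\end{lemma}

\begin{proof}
A hub with four capped cables is a unit, which we call a star. Suppose that each cable has between $n-2$ and $n+2$ links. For large $n$, the whole star lies in the narrow cone at each tip, with axis towards the hub. This is so for the arm with that tip. The other arms stay within a bounded distance of segments from the centre to the other vertices of a regular tetrahedron of size of order $n$, and these segments are at distance of order $n$ from the boundary of the cone.

If all cables have $n$ links, the tips form a regular tetrahedron, whose edge runs through an arithmetic progression as $n$ varies. For large $k$ we can therefore choose $n$ so that, after scaling by $2^{-k}$, this edge is as close to $1$ as we please. Form the standard ring with tetrahedra of this edge, adjusting $\phi_0$ slightly so that the top flange still has side $\gamma$. Property \eqref{e:angles} persists. Replace the three tetrahedra by scaled stars.

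Let $O_1,O_2,O_3$ be the lower tips, at distance $r_0$ from the axis, with $O_1$ in the plane $y=0$. Adding a link to the arm at $O_j$ moves that tip outwards by some $p$ and downwards by some $q>0$, both $O(2^{-k})$. For $e=\pm1$, change the numbers of links in these three arms by $e,-2e,-2e$. The line $O_2O_3$ remains parallel to the $y$-axis. The differences between $O_1$ and this line, in $x$-coordinate and in height, are
\[
(r_0+ep)+\tfrac12(r_0-2ep)=\tfrac32r_0\qquad\text{and}\qquad-3eq.
\]
So the planes $M_e$ through the new tips have \emph{exactly opposite} slopes $\mp2q/r_0$.

By \eqref{e:angles} and the cone property, each star stays in its sector and below the top plane, touching these boundaries only at tips. For large $k$ the ring, together with any cable above it, lies above $M_e$ and touches $M_e$ only at the $O_j$. Its union with its mirror image in $M_e$ is thus an assembly. The elbow is the union of the two rings. The reflection in the top plane followed by the reflection in $M_e$ is a rotation through $\pm\theta$, where $\theta=2\arctan(2q/r_0)$, and it has the stated properties. The criterion of Lemma \ref{l:ring}(ii) holds at both ends of the standard ring. It therefore holds for these small perturbations, and the elbow is transmitting. The other two sides are obtained by applying $\rho$.
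\end{proof}

\section{From body-pin frameworks to ideal zeolites.}

Fix an orientation of the hub, and give its four arms the \emph{colours} $i=1,2,3,4$. Let $d_{i0}$ be the unit direction of arm $i$. Choose two sides of its flange, and let $d_{i1},d_{i2}$ be the directions after an elbow about the first or the second side. These three vectors are independent. Put
\[
V_i=\ell(\bQ d_{i0}+\bQ d_{i1}+\bQ d_{i2}),
\]
and let $K_i$ be the open cone of their positive combinations. Fix $\theta<5^\circ$ in Lemma \ref{l:elbow}. The closures of the four cones then meet only at $0$.

A \emph{staircase} of colour $i$ is a polygonal path of $4M+1$ segments, with lengths in $\ell\bQ$ and successive directions
\[
d_{i0},d_{i1},d_{i0},d_{i2},\ \dots,\ d_{i0},d_{i1},d_{i0},d_{i2},\ d_{i0}.
\]
Cables and elbows can follow these directions, because each elbow is undone by the next. A staircase is strictly monotone in the direction $d_{i0}$, and any four consecutive segments include all three directions.

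A \emph{half arch} of colour $i$, \emph{type} $t\in\{0,1\}$ and size $\eta$ continues a staircase by $\lfloor\pi/2\theta\rfloor$ segments of length $\eta\ell$. Before each segment it turns through $(-1)^t\theta$ about the first side of the flange. Write $\eta\alpha_{it}$ for its total displacement. Take two half arches of the same colour and opposite types, ending at the same point. Apart from this point they lie strictly on opposite sides of a plane, and their last segments form an obtuse angle. Fix $\epsilon>0$, independent of $\eta$, so that this remains true when each is rotated about the point through less than $\epsilon$. We call their union an \emph{arch}.

We apply Section 4 with this $\epsilon$ and with $V=V_1$.

\head{Cancelling the offsets.}
Every arm will follow a staircase and a half arch, and end in a cap. Its tip will be displaced from the centre of its hub by $v+c_{it}$. We can choose $v\in V_i\cap K_i$, but we have no exact control of the offset $c_{it}$, and we know of no rational relation between the spaces $V_i$. The next lemma shows that neither is needed.

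Let $H$ be the graph of the cube $\{0,1\}^4$ with the two edges from $0000$ to $1000$ and from $0001$ to $1001$ removed. In the Appendix we show that \emph{$16$ bodies pinned according to $H$ are rigid for generic positions of the pins}.

\begin{lemma}\label{l:cluster}
Let $y_1,\dots,y_4\in V_1$, with two of these points assigned type $0$ and two type $1$. There is a finite cluster of bodies, each with a centre $x_b$ and one pin of each colour, and with a type for each incidence of a body and a pin, as follows. The centres and pins depend affinely on a parameter $c=(c_{it})\in(\bR^3)^8$.

(i) For all $c$ the outer pins are $y_1,\dots,y_4$, with colour $1$ and the given types. Each inner pin has the same colour and opposite types in its two bodies.

(ii) If the pin $y$ has colour $i$ and type $t$ in the body $b$, then $y-x_b-c_{it}$ is independent of $c$ and lies in $V_i\cap K_i$.

(iii) The cluster is rigid for all $c$ near $0$.

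At $c=0$ the centres and inner pins can be taken distinct modulo a given lattice, and outside a given discrete closed set.
\end{lemma}

\begin{proof}
Let $u^1=0,u^2,u^3,u^4$ be the vertices of degree three in $H$. Let $t(m)$ be the parity of the coordinate sum of a vertex $m$. Two of the $u^j$ are even and two are odd, so we may number the points so that $y_j$ has type $t(u^j)$.

Choose generic vectors $a_i\in V_i$, and $w_m\in V_1$ for $m\in H$, subject to the open conditions $y_j-w_{u^j}\in K_1$. The bodies are the pairs $(m,u)$ of vertices of $H$, with centres
\[
x_{m,u}=w_m-c_{1,t(m)}+X(u),\qquad X(u)=\sum_{i=1}^4u_i(a_i+c_{i0}-c_{i1}).
\]
There are three kinds of pin.

First, let $uu'$ be an edge of $H$ in direction $i$, with $u_i=0$. Join $(m,u)$ to $(m,u')$ by a pin of colour $i$, with types $0$ and $1$ respectively, at $x_{m,u}+c_{i0}+v$. The two vectors in (ii) are $v$ and $v-a_i$. We choose $v\in V_i\cap K_i\cap(K_i+a_i)$.

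Only the pins of colour $1$ at the bodies $(m,u^k)$ are now unused. Let $mm'$ be an edge of $H$ in direction $k$. Join $(m,u^k)$ to $(m',u^k)$ by a pin of colour $1$, with types $t(m)$ and $t(m')$, at $X(u^k)+v$. The two vectors in (ii) are $v-w_m$ and $v-w_{m'}$. We choose $v\in V_1\cap(K_1+w_m)\cap(K_1+w_{m'})$.

The two missing edges of $H$ have direction $1$, so the four bodies $(u^j,0)$ still lack a pin. Give them the pins $y_j$. Since $X(0)=0$, the vector in (ii) is $y_j-w_{u^j}$. This proves (i) and (ii).

Two translates of an open cone have a nonempty open intersection. So at $c=0$ the inner pins range independently over dense subsets of open sets, and we may take them generic. For each $m$ the bodies $(m,u)$ are then rigid, being pinned according to $H$. These $16$ rigid groups are in turn pinned according to $H$. This proves (iii), since rigidity is an open condition. The last assertion follows from the generic choices.
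\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the framework of Proposition \ref{p:pins}. Its quotient graph is finite and $4$-regular. An Eulerian orientation gives each pin opposite types in its two bodies, with two pins of each type at each body. Replace each body, periodically, by a cluster from Lemma \ref{l:cluster}, constructed in the coordinates of its frame. Choose the clusters so that at $c=0$ all centres and pins in the periodic framework are distinct.

\emph{Step 1: a graph in space.} Put $c=\eta\alpha$, with $\eta>0$ rational and small, and place an arch of size $\eta$ at every pin. Each half arch is drawn in the frame of its own body. For small $\eta$ the clusters are rigid, and the arches and centres are pairwise disjoint. By Lemma \ref{l:cluster}(ii), the vector from a centre to the foot of each of its four half arches is, in its frame, some $v\in V_i\cap K_i$.

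We join these points by staircases. For any $\delta>0$ we can choose one $M$ so large that each $v$ is the displacement of a staircase with all segments shorter than $\delta$. We also require that one chosen segment be shorter than all other staircase and arch segments, apart from its translates. The real lengths satisfying these conditions form a nonempty open subset of an affine space, in which the lengths in $\ell\bQ$ are dense. We claim that, for small $\delta$, a generic choice gives an embedded periodic graph $\Gamma$.

No staircase meets itself, by monotonicity. Call its first four and last four segments \emph{end segments}, and the others \emph{middle segments}. End segments lie within $4\delta$ of a centre or a foot. The cones $K_i$ separate them at a centre, and at a foot the plane perpendicular to $d_{i0}$ separates them from the half arch. So for small $\delta$ every unwanted intersection involves a middle segment.

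A middle segment can be translated by any small vector, by changing the first four lengths of its staircase and compensating in the last four. It therefore generically misses any given segment of an arch or of a staircase in another orbit. It remains to consider segments $\sigma,\sigma'$ of one staircase, not both end segments, with $\sigma$ meeting a nonzero period translate of $\sigma'$. If $6\delta$ is less than the shortest period, at least four segments lie between them. Change the lengths of four consecutive ones, and compensate in a group of four end segments containing neither $\sigma$ nor $\sigma'$. This moves $\sigma'$ relative to $\sigma$ by any small vector, so this intersection is also generically absent. Only finitely many pairs of segments need to be considered modulo the periods, and the claim follows.

\emph{Step 2: the tetrahedra.} Let $N$ be a large integer such that all segment lengths in $\Gamma$ are multiples of $\ell/N$. Scale the pieces of Section 5 by $1/N$. For each body take a hub, oriented by its frame. Build each of its arms from one cable for each segment of the staircase and half arch, with the length and direction of that segment. Put elbows between the cables and a cap at the end.

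All arms of colour $i$ and type $t$ have the same sequence of elbows and the same half arch. In the frame of the body, the displacement from the centre of the hub to the tip is therefore \emph{exactly} $v+c_{it}(N)$, where
\[
c_{it}(N)=\eta\alpha_{it}+O(1/N)
\]
depends only on $i$, $t$ and $N$. Now put the hubs at the centres given by Lemma \ref{l:cluster} for $c=c(N)$. By part (ii) of the lemma, every tip lies exactly at its pin. For large $N$ the clusters are still rigid.

Each cable lies within $O(1/N)$ of a segment of $\Gamma$, and each elbow or cap within $O(1/N)$ of a vertex. For large $N$, two pieces can thus meet only if they belong to a common vertex of $\Gamma$. Lemma \ref{l:hub} excludes unwanted contacts at a centre, and Lemma \ref{l:elbow} does so at a bend. At a pin there are two capped cables. They lie in narrow cones whose axes form an obtuse angle, so they meet only at their tips. Every vertex now belongs to exactly two tetrahedra. After subdividing to a common edge length we have an ideal zeolite $\C_N$.

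\emph{Step 3: the matrix function.} Each arm is rigid, because the cap is rigid and cables and elbows are transmitting. The four arms at a hub are pinned at the vertices of a regular octahedron, so they form a unit. Thus $\C_N$ arises from the framework of Proposition \ref{p:pins} by replacing bodies with rigid clusters having the same four outer pins. It therefore represents $Q$. This gives $p_{\C_N}\doteq D^m\det Q$. For $\omega\neq\one$ the blocks $D(\omega)$ are invertible, and so $\mu(\omega)=\dim\ker Q(\omega)$.

Finally, suppose that for infinitely many $N$ the zeolite $\C_N$ has a translation symmetry that is not a period. Some multiple of it has a coordinate, in the basis of periods, at distance at least $1/4$ from $\bZ$. A limit of these multiples, modulo the periods, preserves $\Gamma$ and is not a period. This is impossible, since the shortest segments of $\Gamma$ form one orbit. So for large $N$ the group $\T$ contains all translation symmetries of $\C_N$.
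\end{proof}

\section{The classification of RUM spectra, and examples.}

\begin{proof}[Proof of Theorem \ref{t:spectra}]
Clearly (i) implies (ii). The spectrum of a crystal framework is defined by minors of $\Phi_\C$, which have real coefficients, and it contains $\one$ because of the translations. So (ii) implies (iii).

Assume (iii). A sum of squares of defining equations is a nonnegative trigonometric polynomial $f$ with zero set $\Omega$. The function $q(z)=f(z)+f(\overline z)$ has the same zero set. It is real valued and satisfies $q(\overline z)=q(z)$, so it has real coefficients. Apply Theorem \ref{t:main} with $Q=(q)$.
\end{proof}

More generally, let $\Omega_1\supseteq\dots\supseteq\Omega_k$ satisfy (iii), with corresponding polynomials $q_j$. The diagonal matrix with entries $q_j$ gives an ideal zeolite for which $\mu(\omega)$ is the number of sets $\Omega_j$ containing $\omega$, for all $\omega\neq\one$. For any crystal framework the sets $\{\mu\geq j\}\cup\{\one\}$ form such a chain. So this describes all mode multiplicity functions away from $\one$.

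\head{Example (a): Trivial spectrum.}
For $Q=(1)$ we obtain an ideal zeolite with $p_\C\doteq D^6$ and $\Omega(\C)=\{\one\}$. Thus corner sharing by regular tetrahedra does not by itself force a RUM at any nonzero wave vector.

\head{Example (b): Irrational points and lines.}
It is noted in \cite[Section 5]{pow} that no crystal framework was known to have isolated irrational wave vectors or exposed irrational lines. Both occur for ideal zeolites. Take $\Omega=\{\one,\omega,\overline\omega\}$ with $\omega$ of infinite order, or take $\Omega=\{\one\}\cup(\bT\times\{1\}\times\{e^{i},e^{-i}\})$.

\head{Example (c): Floppy modes and RUM dimension.}
Let $\nu_n$ be the dimension of the space of flexes that are periodic for the $n\times n\times n$ supercell. By the counting formula of \cite{pow}, $\nu_n$ is the sum of $\mu(\omega)$ over the points whose coordinates are $n$th roots of unity. That paper shows that the growth exponent of $\nu_n$ is at most $\dim\Omega(\C)$, and that one of them is $3$ exactly when the other is. It asks how far the growth determines the dimension in general. For integers $0\leq a\leq b\leq2$ take
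\[
\Omega=\big(\bT^a\times\{1\}^{3-a}\big)\cup\big(\bT^b\times\{1\}^{2-b}\times\{e^{i},e^{-i}\}\big).
\]
The second set has no points of finite order. So there is an ideal zeolite with RUM dimension $b$ and with $\nu_n$ of exact order $n^a$. Every integer pair allowed by those two facts therefore occurs.

\head{Example (d): Knots and surfaces.}
Let $B\subset\bT^3$ be a closed ball disjoint from its conjugate, and let $L$ be any smooth link in its interior. A Seifert surface gives a smooth function $f:B\to\bC$, equal to $1$ near the boundary, which vanishes transversally and exactly on $L$. Extend $f$ to the conjugate ball by $f(\overline z)=\overline{f(z)}$, and by $1$ elsewhere. Its Fourier coefficients are real, so it has close $C^1$ approximations $q\in\R$. With $Q=(q)$ we obtain an ideal zeolite whose spectrum consists of $\one$, a link isotopic to $L$, and the conjugate link. The same argument with real valued functions realises any smooth closed surface in $B$, up to isotopy.

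\head{Remarks.}
Our zeolites have very large cells, low density and many rings of three tetrahedra. The theorems show that any further restriction on the spectra of real silicates must come from features such as density, ring size, cell size or symmetry.

Two questions are left open. We have not determined the least possible power of $D$ in Theorem \ref{t:main}. Also, bars may cross in Theorem \ref{t:plane}, and Section 6 uses general position in space, so we have not classified the spectra of two-dimensional ideal zeolites.

\section{Appendix}

\noindent{\bf The generic rigidity of $H$.}
For the general theory of body-pin graphs see Jackson, Jord\'an and Vill\'anyi \cite{jjv}. Here it suffices to give one position of the $30$ pins, with coincidences allowed, in which the $16$ bodies are rigid.

Number the vertex $u$ as $8u_1+4u_2+2u_3+u_4$, so that the missing edges are $0$--$8$ and $1$--$9$. Take affinely independent points $P_1,\dots,P_4$, and place $28$ of the pins as follows.

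\begin{center}
\begin{tabular}{c|lllllll}
$P_1$&0--1&2--10&4--5&5--7&8--10&9--13&12--14\\
$P_2$&0--4&1--3&2--6&4--12&8--9&10--11&11--15\\
$P_3$&0--2&2--3&5--13&6--7&9--11&10--14&13--15\\
$P_4$&1--5&3--7&3--11&4--6&8--12&12--13&14--15
\end{tabular}
\end{center}

\noindent Put the pin $7$--$15$ at $(P_1+P_2)/2$ and the pin $6$--$14$ at $(P_3+P_4)/2$.

A twist is determined by its six coordinates $\xi^{ij}=\xi[P_i,P_j]$, and $\xi^{ij}$ is unchanged across a pin at $P_i$ or $P_j$. Rows $i$ and $j$ of the table together form two trees with eight vertices each. The tree containing $0$ has the following vertices.

\begin{center}
\begin{tabular}{c|l@{\qquad}c|l}
$ij$&&$ij$&\\ \hline
12&0, 1, 3, 4, 5, 7, 12, 14&23&0, 1, 2, 3, 4, 6, 7, 12\\
13&0, 1, 2, 3, 8, 10, 12, 14&24&0, 2, 4, 6, 8, 9, 12, 13\\
14&0, 1, 3, 4, 5, 6, 7, 11&34&0, 2, 3, 4, 6, 7, 9, 11
\end{tabular}
\end{center}

\noindent Let $t_{ij}$ be the value of $\xi^{ij}$ on this tree minus its value on the other. With coordinates in the order $12,13,14,23,24,34$ we have
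\begin{align*}
\xi_7-\xi_{15}&=(t_{12},\,0,\,t_{14},\,t_{23},\,0,\,t_{34}),\\
\xi_6-\xi_{14}&=(-t_{12},\,-t_{13},\,t_{14},\,t_{23},\,t_{24},\,t_{34}).
\end{align*}
A twist $\zeta$ vanishes at $(P_i+P_j)/2$ exactly when $\zeta^{ik}+\zeta^{jk}=0$ for all $k$. So the pin $7$--$15$ gives $t_{12}=t_{23}=t_{14}=0$. The pin $6$--$14$ then gives $t_{34}=t_{13}=t_{24}=0$. All $16$ twists are therefore equal.

\end{document}
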